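\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Long-lived disorder-free localization of polar lattice gases in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of short chains indicate that the $1/r^3$ tail of strong dipolar interactions shatters the Hilbert space of a lattice gas and localizes it without disorder. We prove long-lived localization for arbitrarily large lattices, at any filling, and with the full tail. When the interaction $V$ is much larger than the hopping $t$, a typical Fock state keeps all but a vanishing fraction of its occupation numbers up to times $(V/t)^p/t$, for every $p<31/14$ in a chain and every $p<1$ in a square lattice. The exponent becomes arbitrarily large if the size of the lattice, or the range of the interaction, is limited to a small power of $V/t$. The bounds are unaffected by any trap, tilt or on-site disorder.
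\end{abstract}

\maketitle

An isolated many-body system is expected to lose local memory of its initial state. Strong disorder may prevent this through many-body localization~\cite{Abanin}, and so may kinetic constraints, which split the Hilbert space into disconnected blocks~\cite{Sala,Khemani}. Kagan and Maksimov argued that particles in a perfect crystal can also localize one another, with their long-range interaction acting as a random potential~\cite{Kagan}. Such localization is delicate in large systems, because the potential is made of the very particles that it should hold in place, and resonant regions can move~\cite{Bubbles}.

Polar lattice gases, now realized with magnetic atoms~\cite{Baier,Su}, are a natural setting for this question. Strong nearest-neighbor~(NN) interactions fragment the Hilbert space but leave resonant motion inside the fragments~\cite{DeTomasi}. Li, Deng and Santos found that the dipolar tail shatters these fragments and produces a long-lived memory of the initial state, which they traced to the conservation of next-to-NN bonds~\cite{Li}. Later works addressed transversal confinement~\cite{Korbmacher}, intermediate couplings~\cite{Gupta}, and related constraints in Rydberg chains~\cite{Yang}. This evidence is numerical and restricted to short chains.

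Rigorous results on localization mostly assume short-range interactions and a random or non-resonant external potential~\cite{Meeus,McDonough,Hannani}. Closest to our problem is the work of De Roeck and Huveneers on a clean Bose-Hubbard-like model, whose heat conductivity, evaluated at polynomially long times, is smaller than any power of the inverse temperature~\cite{DRH}. That model is short ranged and draws its randomness from unbounded occupation numbers. A hard-core polar gas has neither property.

In this Letter we prove that the dipolar tail freezes almost every site of a typical Fock state, for times that grow as a power of $V/t$, uniformly in the system size. The result covers two dimensions, and in one dimension it reaches well beyond the time scale of second-order hopping. As in Ref.~\cite{DRH}, we remove non-resonant processes perturbatively and then analyze the remaining ones. The new ingredients are a joint bound on resonances that uses only the randomness of the Fock state, and a control of simultaneous hops at arbitrary distances.

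\paragraph{Model.--} We consider hard-core bosons on the lattice $\{1,\dots,L\}^d$ with open boundaries,
\begin{align}
H={}&-t\sum_{\langle xy\rangle}(b_x^\dagger b_y+\mathrm{H.c.})+\sum_xU_xn_x\nonumber\\
&+V\sum_{\{x,y\}}G(x-y)n_xn_y .
\end{align}
The function $G\not\equiv0$ is even, real analytic away from the origin, and homogeneous of degree $-\alpha<0$. We set $G(0)=0$. Examples are $1/r^3$, $(1-3\cos^2\theta)/r^3$ and $1/r^6$. The energies $U_x$ are arbitrary, and the clean case is $U=0$. We write $H=V(E+\epsilon T)$, where $E$ is diagonal and $\epsilon=t/V>0$. Distances $|x-y|$ are measured in the maximum norm.

The initial Fock state $|f\rangle$ has independent occupations $f_x$ with mean $\nu\in(0,1)$. For $\nu=1/2$ all Fock states are equally likely. The expected fraction of sites that have changed at time $\tau$ is
\begin{equation}
\mathcal D_f(\tau)=L^{-d}\sum_x\langle f|(n_x(\tau)-f_x)^2|f\rangle ,
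\end{equation}
and $\mathcal D=\mathbb E\,\mathcal D_f$ is its average over $f$. For a state of filling $\nu_f$, the homogeneity parameter of Ref.~\cite{Li} is $\eta=1-\mathcal D_f/[2\nu_f(1-\nu_f)]$.

\paragraph{Constrained chain.--} We first show that the two conservation laws of Ref.~\cite{Li} freeze a finite fraction of an infinite chain. Keep only the hops that conserve the numbers of NN and next-to-NN bonds, and allow any diagonal term. A hop between $j$ and $j+1$ then requires $n_{j-1}=n_{j+2}$ and $n_{j-2}=n_{j+3}$. In the domain-wall variables $|n_j-n_{j+1}|$ this reads
\[
c\,011\,c\leftrightarrow c\,110\,c,\qquad c\in\{0,1\}.
\]
A zero always jumps over two ones, so the parity of the number of ones between consecutive zeros is conserved.

Consider a block of $n\ge2$ zeros flanked on both sides by runs of ones of odd length. Its outermost zeros could only jump over a run of exactly two ones, which never appears next to them. Hence its $n+1$ sites never change, as in the blockades of dipole-conserving chains~\cite{Sala,Khemani}. At $\nu=1/2$ such blocks have density $2^{-n}/9$. A fraction of at least $\sum_{n\ge2}(n+1)2^{-n}/9=2/9$ of the sites is therefore frozen forever.

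The constrained chain omits processes of amplitude $t^2/V$, and thus cannot be trusted beyond $t\tau\sim V/t$. We now turn to the actual Hamiltonian.

\paragraph{Polar lattice gas.--} Our main result is the following.

\emph{Theorem.} Fix $\nu\in(0,1)$ and $\zeta,\vartheta>0$. In each of the two cases below there is a constant $C$ such that
\begin{equation}
\mathcal D(\tau)\le C\epsilon^{-\vartheta}\left[\epsilon^{\gamma}+(\epsilon^{p}\,t\tau)^2\right]
\label{main}
\end{equation}
for all $\epsilon<1$, all $L\ge\epsilon^{-\zeta}$, all $U$ and all $\tau$.

(a) The interaction is untruncated and $\alpha\ge2d-1$. With $\kappa=\alpha+1-d/2$ and any fixed $\beta\in(0,1/2]$, the exponents are $\gamma=\beta d/\kappa$ and
\begin{align}
p={}&1-2\gamma+(\beta-\gamma)\Big(\frac{\alpha+2}{d}-\frac12\Big)\nonumber\\
&-\tfrac12\max(0,\beta-2\gamma).
\label{p}
\end{align}

(b) The interaction is set to zero beyond the distance $R=\epsilon^{-\zeta}$, with $\zeta<1/(10d)$ and any $\alpha$ and $d$. Then $\gamma=1/4$ and $p=1/(8d\zeta)-5/4$.

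For a dipolar chain, $\beta=1/2$ gives $\gamma=1/7$ and $p=31/14$. For a dipolar square lattice $p=1-2\beta/3$, which is arbitrarily close to one. For $\alpha=6$, the choice $\beta=1/2$ gives $p=50/13$ in one dimension and $p=7/4$ in two.

Let $t\tau\le(V/t)^{p'}$ with $p'<p$. Then $\mathcal D$ vanishes as a power of $t/V$, even if $L\to\infty$ first. By Markov's inequality, $\eta\to1$ outside a set of initial states of vanishing probability. The Shannon entropy per site of the evolved state in the Fock basis also vanishes, since by subadditivity it is at most the binary entropy of $\mathcal D_f$. This is a finite-time form of the vanishing fractal dimension of Ref.~\cite{Li}.

For $L=\lceil R\rceil$ nothing is truncated in case (b). The mean survival probability of the whole Fock state is at least $1-L^d\mathcal D$, and tends to one for $t\tau\le(V/t)^{p-1/8}$. Over these times the shattering is complete, and a typical Fock state forms a block by itself.

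\paragraph{Moves and scales.--} We prove both cases together. We write $X\lesssim Y$ for $X\le CY$, with $C$ independent of $\epsilon$, $L$, $U$, $\tau$ and the sites involved. A quantity is \emph{negligible} if it is $\lesssim\epsilon^n$ for every $n$. We may take $\vartheta$ small, and then $\epsilon$ small. It suffices to obtain Eq.~\eqref{main} with a fixed multiple of $\vartheta$.

In case (a) we have $\gamma\le2\beta/3\le1/3$, and we set
\[
\delta=\epsilon^\beta,\quad \delta_1=\epsilon^{\gamma+4\vartheta},\quad \rho^d=\epsilon^{-\gamma},\quad \sigma_0^d=\delta_1/\delta,
\]
so that $\rho^{-\kappa}=\delta$. We put $\mathcal V=\max(\rho,\sigma_0)^d$ and fix an integer $k$ with $(k+1)\gamma\ge2+2p$. In case (b) we set $\delta=\delta_1=\epsilon^{1/2}$, $\rho=R$, $\mathcal V=R^d$ and $k=\lfloor1/(4d\zeta)\rfloor$. In both cases $\epsilon^{1/2}\le\delta\le\delta_1$, and
\begin{equation}
g\equiv\epsilon\mathcal V/\delta\le\epsilon^{\gamma/2},\qquad g^{k+1}\le\epsilon^{1+p}.
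\label{g}
\end{equation}

A hop $h$ from $x$ to a neighbor $y$ is the operator $T_h=-b_y^\dagger b_x$. It adds to the configuration a vector $v_h$, equal to $-1$ at $x$ and $+1$ at $y$. A \emph{move} is a nonzero vector $v$ with entries $0,\pm1$ that is a sum of at most $k$ vectors $v_h$.

The \emph{spread} $\sigma(X)$ of a set of sites is the minimum, over its spanning trees, of the product of the edge lengths. For $|X|\le2k$ and $z\notin X$,
\begin{equation}
\sigma(X)\dist(z,X)\lesssim\sigma(X\cup\{z\})\le\sigma(X)\dist(z,X).
\label{spread}
\end{equation}
For the upper bound, attach $z$ to the closest site of $X$. For the lower bound, delete $z$ from an optimal tree and reattach its other neighbors to its closest neighbor. This at most doubles each of those edges.

Adding sites one at a time and grouping the distances dyadically, Eq.~\eqref{spread} shows that
\begin{equation}
\#\{X\ni x:\ |X|\le2k,\ \sigma(X)\le u\}\lesssim u^d\ln^{2k}(2u).
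\label{count}
\end{equation}
If $\alpha+2>d$, as in case (a), it also gives
\begin{equation}
\sum_{X'\supset X,\ |X'|\le2k}\sigma(X')^{-\alpha-2}\lesssim\sigma(X)^{-\alpha-2}.
\label{steiner}
\end{equation}
We write $\sigma(v)$ for the spread of the support of $v$.

In case (a) a move is \emph{short} if $\sigma(v)\le\sigma_0$. In case (b) it is short if it is a sum of at most $k$ hops lying in a set of diameter $2kR$. Its \emph{tolerance} is $\omega_v=\epsilon^{-\vartheta}\delta_1$ if $v$ is a single hop, and $\omega_v=\epsilon^{-\vartheta}\delta$ otherwise. Let $\Sigma$ be the maximum over $x$ of the sum of $\omega_v$ over the short moves with $v(x)\ne0$. We count these moves with Eq.~\eqref{count} in case (a), while in case (b) their number is $\lesssim R^{d(k-1)}$. In both cases,
\begin{equation}
\Sigma\lesssim\epsilon^{\gamma+\vartheta},\qquad\rho^d\Sigma\lesssim\epsilon^{2\vartheta}.
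\label{Sigma}
\end{equation}

\paragraph{Self-generated disorder.--} The detuning of a move is
\[
\Delta_v(f)=E(f+v)-E(f)=c_v+\sum_yf_y\phi_v(y),
\]
where $\phi_v(y)=\sum_xv(x)G(y-x)$ and $c_v$ does not depend on $f$. Power-law potentials created by Bernoulli variables have smooth distributions, as shown by Chulaevsky using characteristic functions~\cite{Chulaevsky}. We need a joint bound for several moves, uniform in their positions.

\emph{Lemma 1.} Fix $K$. Let $S$ be a set of at most $K$ sites, and let $u_1,\dots,u_q\in\{0,\pm1\}^S$ be linearly independent. For any real $c_i$ and any $\omega_i\ge\epsilon$,
\[
\mathbb P\Big(\big|c_i+\sum_{y\notin S}f_y\phi_{u_i}(y)\big|\le\omega_i\ \ \forall i\Big)\lesssim\epsilon^{-\vartheta}\prod_i\omega_i .
\]

\emph{Proof.} Esseen's inequality~\cite{Esseen} bounds the probability by a constant times $\prod_i\omega_i$ times the integral, over $|\theta_i|\le1/\omega_i$, of the modulus of the characteristic function. That modulus is
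\[
\prod_{y\notin S}\big[1-4\nu(1-\nu)\sin^2(\phi(y)/2)\big]^{1/2},
\]
with $\phi=\phi_\xi$ and $\xi=\sum_i\theta_iu_i$. Only finitely many matrices $(u_i)$ occur, so $|\xi|$ is comparable to $|\theta|$. The region $|\theta|\le\epsilon^{-\vartheta/K}$ contributes $\lesssim\epsilon^{-\vartheta}$ to the integral.

Set $\ell=\epsilon^{-a}$ with $a=\min\{\zeta/2,\vartheta/[K(\alpha+K+1)]\}$, and fix an integer $J\ge2/a$. In the remaining region,
\begin{equation}
\ell^{\alpha+K+1}\lesssim|\xi|\lesssim1/\epsilon .
\label{xi}
\end{equation}
We claim that $\dist(\phi(y),2\pi\mathbb Z)\ge2^{-J}$ for at least $\ln^2\epsilon$ sites $y\notin S$. The integrand is then negligible in this region, and the lemma follows.

To prove the claim we first isolate one source. Let $|\xi(x)|$ be largest at $x_*$, and let $x_1,\dots,x_n$ be the other sites of $S$. Define $\mathcal L=\mathcal L_n\cdots\mathcal L_1\partial_1^J$, with
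\[
\mathcal L_i=\frac{(y-x_i)\cdot\nabla+\alpha+J+i-1}{|x_*-x_i|}.
\]
If $F$ is homogeneous of degree $-(\alpha+J+i-1)$, Euler's identity shows that $\mathcal L_i$ maps $F(y-x)$ to $(x-x_i)\cdot\nabla F(y-x)/|x_*-x_i|$. It therefore removes the source at $x_i$, and
\[
\mathcal L\phi(y)=\xi(x_*)\Psi(y-x_*),\qquad\Psi=\prod_i(e_i\cdot\nabla)\,\partial_1^JG,
\]
where $e_i=(x_*-x_i)/|x_*-x_i|$.

A nonzero function that decays at infinity cannot have an identically vanishing directional derivative. Hence $\Psi\not\equiv0$, and being analytic and of definite parity it vanishes on no open set. By compactness in the $e_i$, the part $1\le|y|\le2$ of each orthant contains a cube of side $\gtrsim1$ on which $|\Psi|\gtrsim1$.

Rescale this cube by $\ell\ll L$, choose an orthant pointing from $x_*$ into the lattice, and subdivide. We obtain a cube $I$ of side $\gtrsim\ell$, within distance $2\ell$ of $x_*$ and at distance $\gtrsim\ell$ from $S$. On $I$ the function $\mathcal L\phi$ has a fixed sign, and
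\begin{equation}
|\mathcal L\phi|\gtrsim|\xi|\,\ell^{-\alpha-J-n}.
\label{lower}
\end{equation}
In case (b) we also choose $I$ to avoid the boundedly many cutoff surfaces $|y-x|=R$, $x\in S$. Each source then acts on all of $I$ or on none of it, and $x_*$ acts because $2\ell<R$. Thus Eq.~\eqref{lower} still holds.

Suppose the claim is false. Then $I$ contains a lattice cube $I'$ of side $\ell'\gtrsim\ell/\ln^2\epsilon$ at whose sites $|\phi-2\pi P|<2^{-J}$, with $P$ integer valued. On $I$ all derivatives of $\phi$ of order $J$ are $\lesssim|\xi|\ell^{-J}\lesssim\epsilon$. Every finite difference of order $J$ of $2\pi P$ is thus smaller than $2\pi$ in modulus, and so vanishes. Hence $P$ is a polynomial of degree less than $J$.

The function $\psi=\phi-2\pi P$ is bounded at the sites of $I'$ and has bounded derivatives of order $J$. Comparing it with its Taylor polynomial on blocks of $J^d$ sites gives $|\psi|\lesssim1$ on the whole real cube $I'$.

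Finally, integrate $\mathcal L\psi=\mathcal L\phi$ against a nonnegative bump function of width comparable to $\ell'$ supported in $I'$, and integrate by parts. The coefficients of the $\mathcal L_i$ are $\lesssim\ell$, with gradients $\lesssim1$. Together with Eq.~\eqref{lower} this yields
\[
|\xi|\,\ell^{-\alpha-J-n}\lesssim\ell'^{-J}(\ell/\ell')^n .
\]
Hence $|\xi|\lesssim\ell^{\alpha+K}|\ln\epsilon|^{2(J+K)}$, which contradicts Eq.~\eqref{xi}. $\square$

\paragraph{Hilbert space shattering.--} Resonances are rare, but one resonant move may enable another. To control such cascades we introduce a kinetic constraint of finite range.

Let $\tilde\Delta_v(f)$ be the detuning with $f_y$ replaced by $\nu$ at all sites farther than $\rho$ from the support of $v$. In case (b), $\tilde\Delta_v=\Delta_v$. In case (a), each connected group of hops in $v$ is neutral, so $\phi_v$ decays as the power $-\alpha-1$ of the distance to the support. The replaced sites therefore satisfy $\sum_y\phi_v(y)^2\lesssim\rho^{-2\kappa}=\delta^2$. Hoeffding's inequality~\cite{Hoeffding} then gives
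\begin{equation}
\mathbb P\big(|\Delta_v-\tilde\Delta_v|>\omega_v/2\big)\le2\exp(-c\,\epsilon^{-2\vartheta})
\label{hoeffding}
\end{equation}
with $c>0$, which is negligible. This remains true if the occupations of boundedly many sites are prescribed.

A step $f\to f+v$ between Fock states is \emph{allowed} if $v$ is short and $|\tilde\Delta_v(f)|\le\omega_v$. The reverse step is then allowed as well. Fix a site $o$. Let $\mathcal A_m$ be the set of Fock states from which some sequence of at most $m$ allowed steps changes $n_o$.

\emph{Lemma 2.} Fix $M\ge1$ and $m=2^M$. Membership in $\mathcal A_m$ depends only on the occupations in a window $\Omega\ni o$ with $|\Omega|\lesssim\mathcal V$, and
\[
\mathbb P(\mathcal A_m)\lesssim\epsilon^\gamma,\qquad\mathbb P(\mathcal A_m\setminus\mathcal A_{m-1})\lesssim\epsilon^{2\vartheta(M-1)} .
\]

\emph{Proof.} For $f\in\mathcal A_m$ take a shortest sequence $v_1,\dots,v_n$ that changes $n_o$. Then $v_n(o)\neq0$. Every other move comes within distance $\rho$ of a later one, since otherwise it could be deleted. Short moves have diameter $\lesssim\mathcal V^{1/d}$, which proves the first statement.

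Let $q$ be the dimension of the span of the moves. The sequence visits $n+1$ distinct Fock states. An affine space of dimension $q$ contains at most $2^q$ Fock states, because $q$ suitable coordinates determine its points. Hence $q\ge\log_2(n+1)$.

Select a basis backwards in time, starting from $u_1=v_n$ and keeping each move that is independent of the later ones. A discarded move is supported in the union of the supports of the moves already kept. Thus each $u_i$ with $i>1$ comes within distance $\rho$ of one of $u_1,\dots,u_{i-1}$.

Fix the basis, and let $S$ be the union of its supports, so that $|S|\le2km$. There are boundedly many choices for the whole sequence and for $f$ on $S$. Once these are fixed, the detuning of $u_i$ at the moment when it is performed has the form in Lemma~1. By Eq.~\eqref{hoeffding} its modulus is at most $2\omega_{u_i}$, except with negligible probability.

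The number of bases is polynomial in $1/\epsilon$, so these exceptions remain negligible. Applying Lemma~1, summing over the bases, and using Eq.~\eqref{Sigma}, we find that dimension $q$ has probability
\[
\lesssim\epsilon^{-\vartheta}\,\Sigma\,(\rho^d\Sigma)^{q-1}\lesssim\epsilon^{\gamma+2\vartheta(q-1)} .
\]
Summing over $1\le q\le m$ gives the first bound. If $f\notin\mathcal A_{m-1}$, then $n=m$ and $q\ge M$, which gives the second. $\square$

Define the diagonal operator
\begin{equation}
Q_0=n_o\,(1-\mathbf 1_{\mathcal A_m}).
\end{equation}
An allowed step between two states outside $\mathcal A_m$ does not change $n_o$. By reversibility, an allowed step from $\mathcal A_{m-1}$ ends in $\mathcal A_m$. Hence an allowed step can change $Q_0$ only if one of its ends lies in $\mathcal A_m\setminus\mathcal A_{m-1}$. The probability of this bottleneck is an arbitrarily high power of $\epsilon$.

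\paragraph{Virtual excursions.--} We remove the non-resonant processes up to order $k$, using a time filter as in quasi-adiabatic continuation~\cite{Hastings}. Let $w\ge0$ be smooth and supported in $[-1,1]$, with $\int w=1$. Write $O^s=e^{iEs}Oe^{-iEs}$, and set $\delta_j=\delta$ for $j\ge2$.

For $A=\sum_{j=1}^k\epsilon^jA_j$, the coefficient of $\epsilon^j$ in the formal series $e^{\ad A}(E+\epsilon T)$ is $[A_j,E]+Y_j$. Here $Y_1=T$. For $2\le j\le k$, $Y_j$ is a finite linear combination of terms $\ad A_{i_1}\cdots\ad A_{i_n}B$ of total order $j$, with $n\ge1$ and $B=T$ or $B=[A_i,E]$. We define recursively
\begin{align}
Z_j&=\int ds\,w(s)\,Y_j^{s/\delta_j},\nonumber\\
A_j&=-i\int ds\,w(s)\int_0^{s/\delta_j}ds'\,Y_j^{s'} .
\end{align}
Then $A_j$ is anti-Hermitian and $[A_j,E]+Y_j=Z_j$. Moreover,
\begin{equation}
\langle f+v|Z_j|f\rangle=\hat w\big(\Delta_v(f)/\delta_j\big)\langle f+v|Y_j|f\rangle ,
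\label{filter}
\end{equation}
where the Fourier transform $\hat w$ is bounded by one and decays faster than any power.

\emph{Lemma 3.} (i) In case (a), for $2\le j\le k$ and every move $v$,
\[
\epsilon^j|\langle f+v|Y_j|f\rangle|\lesssim(\epsilon/\delta_1)^2\sigma(v)^{-\alpha-2}.
\]
In case (b) only short moves occur in $Y_j$, with matrix elements bounded by a power of $1/\epsilon$.

(ii) Let $B_1,\dots,B_n$ be chosen among the operators $\epsilon^iA_i$, $\epsilon^iY_i$ and $\epsilon^iZ_i$, with fixed total order $j$. Then $\|\ad B_1\cdots\ad B_nQ_0\|\lesssim g^j$.

\emph{Proof.} By induction, $A_j$, $Y_j$ and $Z_j$ are integrals of
\[
[T^{s_j},\dots,[T^{s_2},T^{s_1}]\dots]
\]
over times with $|s_i|\le k/\delta$ and $|s_2-s_1|\le2/\delta_1$. Indeed, the Jacobi identity expands the adjoint action of such a commutator into products of $\ad T^s$. The innermost pair is inherited from $B$, or from $A_{i_n}$ if $B$ has order one. If both have order one, their times are at most $1/\delta_1$ in modulus. The filter shifts all times equally.

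Each $A_j$ carries one more factor $1/\delta_j$ than $Y_j$. The total weight of the integrals is therefore $\lesssim\delta_1^{-1}\delta^{1-j}$ for $A_j$. It is one for $Y_1$ and $Z_1$, and $\lesssim\delta_1^{-1}\delta^{2-j}$ for $Y_j$ and $Z_j$ with $j\ge2$.

Now expand $T=\sum_hT_h$. Two hops on disjoint bonds satisfy
\[
T_h^sT_{h'}^{s'}=e^{i(s-s')\Gamma_{hh'}}\,T_{h'}^{s'}T_h^s ,
\]
where $\Gamma_{hh'}=\sum_{x,y}v_h(x)G(x-y)v_{h'}(y)$. For bonds at distance $r$, this second difference of $G$ is $\lesssim r^{-\alpha-2}$ in case (a). It vanishes for $r>R$ in case (b).

Every monomial in a nested commutator contains the same factors. A new hop $h_i$ that is disjoint from the earlier ones therefore commutes with the nested commutator up to the single phase $\varphi=\sum_{l<i}(s_i-s_l)\Gamma_{h_ih_l}$. Commuting with it multiplies the norm by at most $\min(2,|\varphi|)$. An overlapping hop multiplies the norm by at most two. This proves (i) in case (b).

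In case (a), let $r_i$ be the distance from $h_i$ to the earlier hops. The factor just found is $\lesssim\delta^{-1}(1+r_i)^{-\alpha-2}$, with $\delta_1$ in place of $\delta$ for $i=2$. The set $X$ of sites visited obeys $\sigma(X)\le\prod_i(1+r_i)$. Including the weight, a sequence of hops thus contributes to $\epsilon^jY_j$ a term of norm
\[
\lesssim(\epsilon/\delta_1)^2(\epsilon/\delta^2)^{j-2}\sigma(X)^{-\alpha-2}.
\]
Each $X$ arises from boundedly many sequences, and it must contain the support of $v$. Since $\delta^2\ge\epsilon$, Eq.~\eqref{steiner} gives (i).

For (ii), expand again into products of $\ad T_h^s$, now acting on $Q_0$. At each stage, the number of hops that meet $\Omega$ or an earlier hop is $\lesssim\mathcal V$. Every other hop commutes with $Q_0$, so the phase bound applies to it. The sum of $\min(2,|\varphi|)$ over these hops is $\lesssim\delta^{-d/(\alpha+2)}\le\rho^d$ in case (a), and $\lesssim R^d$ in case (b). Each stage thus costs a factor $\lesssim\mathcal V$, and the total weight is $\lesssim\delta^{-j}$. $\square$

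\paragraph{Dynamics.--} We now dress $Q_0$ into an almost conserved operator. For number-conserving $O$, let $\|O\|_2^2=\mathbb E\,\|O|f\rangle\|^2$. The probability of $f$ depends only on its particle number, so this norm is invariant under conjugation by number-conserving unitaries. It is bounded by the operator norm, and $\mathcal D$ is the site average of $\|n_o(\tau)-n_o\|_2^2$.

Set $Z=\sum_{j=1}^k\epsilon^jZ_j$ and
\[
Q=\mathcal UQ_0,\qquad\mathcal U=\sum_{n=0}^k\frac{(-\ad A)^n}{n!}.
\]
Lemmas~2 and 3(ii), with Eq.~\eqref{g}, give
\begin{equation}
\|Q-n_o\|_2\lesssim g+\epsilon^{\gamma/2}\lesssim\epsilon^{\gamma/2}.
\label{close}
\end{equation}

Regard $[E+\epsilon T,Q]-\mathcal U[Z,Q_0]$ as a polynomial in $\epsilon$, with the $\delta_j$ and $Q_0$ held fixed. Its terms of order at most $k$ cancel, by the construction of $A$ and because $[E,Q_0]=0$. The Leibniz rule and $[E,A_j]=Y_j-Z_j$ bring all other terms into the form of Lemma~3(ii), so they are $\lesssim g^{k+1}$. By Taylor's theorem and the same lemma, $\mathcal U[Z,Q_0]$ differs in norm from $e^{-A}[Z,Q_0]e^{A}$ by $\lesssim g^{k+1}$. Hence
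\begin{equation}
\|[E+\epsilon T,Q]\|_2\lesssim\|[Z,Q_0]\|_2+\epsilon^{1+p}.
\label{comm}
\end{equation}

Since $Q_0$ is diagonal,
\[
\|[Z,Q_0]\|_2^2=\sum_v\mathbb E\,\big|\langle f+v|Z|f\rangle\big|^2\,\big|Q_0(f+v)-Q_0(f)\big|^2 .
\]
Only moves that meet $\Omega$ contribute. The states $f$ and $f+v$ have the same probability.

Consider first the short moves. Their number and their matrix elements are bounded by powers of $1/\epsilon$ whose exponents do not depend on $M$. If a step is not allowed, then $|\Delta_v|\ge\omega_v/2$ except with negligible probability, by Eq.~\eqref{hoeffding}. Its matrix element is then negligible by Eq.~\eqref{filter}, since only single hops occur in $Z_1$. If a step is allowed, it changes $Q_0$ with probability $\lesssim\epsilon^{2\vartheta(M-1)}$. Fixing $M$ large enough, all short moves together contribute $\lesssim\epsilon^{2+2p}$.

The other moves occur only in case (a), and only at orders $j\ge2$. They change $Q_0$ only if $v(o)\ne0$, or if $f$ or $f+v$ lies in $\mathcal A_m$. By Lemmas~2 and 3(i) and Eq.~\eqref{count}, they contribute
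\begin{equation}
\lesssim\Big(\frac{\epsilon}{\delta_1}\Big)^4(1+\epsilon^\gamma\mathcal V)\,\sigma_0^{d-2\alpha-4}\ln^{2k}(2\sigma_0).
\label{long}
\end{equation}
Here $\epsilon^\gamma\mathcal V\le\max(1,\epsilon^{2\gamma-\beta})$. Inserting the scales, Eq.~\eqref{long} is $\lesssim\epsilon^{2+2p-c_0\vartheta}$, with $p$ given by Eq.~\eqref{p} and $c_0$ depending only on $\alpha$ and $d$.

Finally, the Heisenberg equation gives
\[
\|n_o(\tau)-n_o\|_2\le2\|Q-n_o\|_2+\frac{t|\tau|}{\epsilon}\,\|[E+\epsilon T,Q]\|_2 .
\]
We insert Eqs.~\eqref{close} and \eqref{comm}, square, and average over $o$. This proves Eq.~\eqref{main}. $\square$

\paragraph{Conclusions.--} The localization observed in short polar chains~\cite{Li} is not a finite-size effect. It holds in the thermodynamic limit, at every filling, in one and two dimensions, and for any on-site potential. Two conserved bond numbers already freeze a finite fraction of a chain, and the whole tail freezes almost all of it. A growing range is essential to our argument, since at fixed range a finite fraction of the hops in a clean lattice is exactly resonant for every $V$.

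The times we obtain are powers of $V/t$, not the exponential suggested by the simulations of Ref.~\cite{Li}. For a clean lattice of fixed size, exponential growth cannot continue indefinitely. The eigenvalues of $E+\epsilon T$ are analytic in $\epsilon$~\cite{Kato}, so every gap that does not vanish identically exceeds a power of $\epsilon$ as $\epsilon\to0$.

For the infinite lattice with the full tail, our exponent is limited only by Eq.~\eqref{long}. That term describes distant hops whose detunings may compensate each other, akin to the resonant pairs of disordered power-law systems~\cite{Burin,Yao}. Whether localization outlasts every power of $V/t$ in this case remains open. We have also not estimated the constants, so the theorem does not certify a particular experimental value of $V/t$. The quantity $\mathcal D$ that it bounds can be measured directly with site-resolved imaging~\cite{Su}.

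\end{document}
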